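\documentstyle[aps,pre]{revtex}

\begin{document}
\draft
\title{The exact critical Damk\"ohler number of an auto-catalytic reaction in a random chaotic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fate of a seed of reaction product, of the size of the diffusive length, in the random-phase sine flow at large P\'eclet number $Pe$. Starting from the two-dimensional equation, with no closure, we prove that the auto-catalytic reaction has a sharp transition where the Damk\"ohler number $Da$ equals the Lyapunov exponent $\lambda$. The half-conversion time is asymptotic to $\ln Pe/\min(Da,\lambda)$. Below the transition the concentration is uniform and logistic in time. Above it the fluid is completely segregated, the product occupies a super-level set of the finite-time stretching field, and the conversion curve is an error function whose width is proportional to $\sqrt{\ln Pe}$ and independent of $Da$. For a bi-stable reaction we prove extinction at small $Da$, and the same segregated pattern at large $Da$, with bounds independent of $Pe$.
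\end{abstract}

\section*{}

{\bf A reaction started from a small spot in a stirred fluid may take off only after the spot has been mixed, or it may advance along thin filaments. The change between these regimes is usually described by a single straight filament in a constant strain. In a chaotic flow the strain fluctuates, and filaments fold and merge. Here all of these effects are retained for a standard model flow. The fluctuations leave the auto-catalytic threshold where the constant strain picture puts it, but they control the course of the reaction above it.}

\section{Introduction}

Consider a concentration $0\le C(r,t)\le1$ in an incompressible flow $v$, obeying in non-dimensional form
\begin{equation}
\partial_tC+v\cdot\nabla C=Da\,F(C)+Pe^{-1}\Delta C .
\label{rad}
\end{equation}
Neufeld, Haynes and T\'el \cite{NHT} simulated the response of (\ref{rad}) to a localized perturbation in chaotic flows. In a closed flow they found that a slow auto-catalytic reaction proceeds uniformly in space, while a fast one proceeds through filaments. They explained this with a model of the cross-section of one filament,
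\begin{equation}
\partial_tC-\lambda x\,\partial_xC=Da\,F(C)+Pe^{-1}\partial_x^2C ,
\label{slice}
\end{equation}
whose linear version was studied by Martin \cite{Martin}. This model predicts $Da_c=\lambda$, to be compared with $Da_c\approx1.2\lambda$ in their simulations at $Pe=10^4$. It leaves out the fluctuations of the strain, and it ceases to apply when filaments overlap, that is, before most of the fluid has reacted.

Later work analysed the bifurcations of (\ref{slice}) \cite{MG,CG}, proposed rate equations with a time-dependent effective dimension \cite{KT}, and measured completion times numerically \cite{LVV,BVVV}. Stretching statistics have been related to the progress of fast bimolecular reactions \cite{AG,Tsang}. The closest rigorous results concern passive scalars. The random sine flow mixes exponentially \cite{BCG}, and with diffusion it homogenizes a point source in a time of order $\ln Pe$ \cite{CIS}. The constant in that bound is not explicit, so it does not locate a threshold. To our knowledge neither the sharpness of the transition nor its position has been derived from (\ref{rad}).

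In this paper we give such a derivation for the closed flow of Ref.~\cite{NHT}, at any stirring amplitude, and obtain the limiting concentration field on both sides of the transition. The main idea is to follow two filaments, one growing forward in time from the seed and the other backward from the point of observation.

Section II defines the models and Section III states the results. Section IV contains the estimates on transport, which are applied to the reactions in Section V. We close with a discussion.

\section{The models}

1. {\bf Auto-catalytic reaction} - Here $F(C)=C(1-C)$.

2. {\bf Bi-stable system} - Here $F(C)=C(1-C)(C-\alpha)$, with $0<\alpha<1$.

The domain is the unit torus, $r=(x,y)$. The flow \cite{Pierre} is
\begin{equation}
v=\left\{\begin{array}{ll}
(A\sin2\pi(y+\phi_n^y),\,0), & n\le t<n+1/2,\\
(0,\,A\sin2\pi(x+\phi_n^x)), & n+1/2\le t<n+1,
\end{array}\right.
\end{equation}
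where $A>0$ is arbitrary and the phases $\phi_n=(\phi_n^x,\phi_n^y)$, $n\in{\bf Z}$, are independent and uniform on the torus. In one period a fluid element moves from $r$ to $\Phi(r+\phi_n)-\phi_n$, where $\Phi$ is an odd, area-preserving map. We write $J_{m,n}$ for the Jacobian matrix from time $m$ to time $n$ along a fluid trajectory, and $\lambda=\lim n^{-1}\ln\|J_{0,n}\|$.

The initial condition is
\begin{equation}
C(r,0)=C_0\,e^{-|r-r_0|^2/2\delta^2},\qquad \delta=d\,Pe^{-1/2},
\label{seed}
\end{equation}
with $0<C_0\le1$ and $d>0$ fixed. The seed thus has a fixed size in the natural length unit of (\ref{slice}). The spatial moments are $M_1(t)=\int C\,dr$ and $M_2(t)=\int C^2dr$.

\section{Results}

All limits are for $Pe\to\infty$ with the other parameters fixed. Limits and $O(\cdot)$ estimates of random quantities are meant in probability, and $\langle\cdot\rangle$ is the ensemble average.

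Let $\tau_*$ be the first integer time at which $\|J_{0,n}\|\ge Pe^{1/2}$ along the trajectory of the centre of the seed. For integer $n$ define
\begin{equation}
U_n=\{r:\ \|J_{\tau_*,n}\|\ge Pe^{1/2}\ \hbox{along the trajectory that is at $r$ at time $n$}\},
\end{equation}
with $U_n$ empty for $n\le\tau_*$. This set does not depend on the chemistry.

\subsection{Auto-catalytic model}

The mean $M_1$ increases to $1$. Let $T$ be the time at which $M_1=1/2$.

{\bf (R1)} {\it If $Da<\lambda$, then $T=Da^{-1}\ln Pe+O(\ln\ln Pe)$ and}
\begin{equation}
\sup_{t\ge0}\int\Big|C(r,t)-\frac1{1+e^{-Da(t-T)}}\Big|\,dr\to0 .
\label{R1}
\end{equation}
{\it In particular $\sup_t(M_2-M_1^2)\to0$.}

{\bf (R2)} {\it If $Da>\lambda$, then $T=\lambda^{-1}\ln Pe+O(\sqrt{\ln Pe})$ and}
\begin{equation}
\max_{n\le2\lambda^{-1}\ln Pe}\Big\langle\int|C(r,n)-1_{U_n}(r)|\,dr\Big\rangle\to0 .
\label{pattern}
\end{equation}
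{\it Moreover $\sup_t(M_1-M_2)\to0$, and}
\begin{equation}
\sup_{t\ge0}\Big|M_1(t)-{\cal N}\Big(\frac{t-T}{w}\Big)\Big|\to0,\qquad w=\sigma\sqrt{\frac{\ln Pe}{2\lambda^3}} .
\label{erf}
\end{equation}
{\it Here ${\cal N}$ is the standard normal distribution function, and $\sigma>0$, defined by (\ref{clt}) below, depends only on $A$.}

The intensity of segregation $(M_2-M_1^2)/(M_1-M_1^2)$ at time $T$ therefore jumps from $0$ to $1$ at exactly $Da_c=\lambda$. By the comparison principle $T$ is non-increasing in $Da$, so for every $Da>0$, including the critical value,
\begin{equation}
T/\ln Pe\to1/\min(Da,\lambda).
\end{equation}

\subsection{Bi-stable model}

{\bf (R3)} {\it If $Da<4\lambda/(1-\alpha)^2$, then with probability tending to one the seed dies out: $\sup_rC\to0$ as $t\to\infty$.}

{\bf (R4)} {\it If $\alpha<1/2$ and $C_0>\alpha$, there is a $Da_+$, independent of $Pe$, such that (\ref{pattern}) holds for all $Da\ge Da_+$.}

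\section{Lagrangian filaments in a fluctuating strain}

Put
\[
\epsilon=Pe^{-1/2},\qquad \ell=\ln(1/\epsilon),\qquad L=\lceil\ell^{1/4}\rceil .
\]
The letter $c$ denotes positive constants independent of $Pe$, and $a\preceq b$ means $a\le\ell^cb$. A quantity is {\it negligible} if it is $O(e^{-\ell^2/c})$. Estimates on trajectories refer to time spans of at most $4\ell/\lambda$. The flow is statistically homogeneous, so we may take $r_0$, and any point of observation $r$, to be independent and uniform. Probabilities ${\rm Pr}$ and averages include these points.

Let $P_{s,t}$ be the propagator of (\ref{rad}) without reaction. Its kernel is the transition density of a particle obeying $dX=v\,dt+\sqrt2\,\epsilon\,dW$, with $W$ a Brownian motion. By incompressibility, the same kernel read in the other direction describes a particle running backward in time. Over a period or more it is at most $c\epsilon^{-2}$, since during a shear one coordinate is Brownian and the other is conditionally Gaussian. Time reversal only exchanges the roles of $x$ and $y$ in the law of the flow, so forward estimates also hold backward.

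With $m_0=M_1(0)$, which is of order $\epsilon^2$, let $p_t=P_{0,t}C(\cdot,0)/m_0$. Both reactions have $F(C)\le C$, hence
\begin{equation}
C(\cdot,t)\le\min(1,\,m_0e^{Da\,t}p_t).
\label{upper}
\end{equation}

\subsection{Stretching along a trajectory}

Along a trajectory $r_n$ the relative phases $r_n+\phi_n$ are independent and uniform. The one-period Jacobians are therefore independent copies of
\[
J=\left(\begin{array}{cc}1&a_1\\a_2&1+a_1a_2\end{array}\right),
\]
where $a_1,a_2$ are independent, with the arcsine law on $[-\pi A,\pi A]$. These matrices generate $SL_2({\bf R})$, which is non-compact and preserves no finite set of lines. So $\lambda>0$ by Furstenberg's theorem \cite{Furst}.

The arcsine density has only inverse square root singularities, which gives $\langle|b_0+b_1a_1|^{-1/4}\rangle\le c\max(|b_0|,|b_1|)^{-1/4}$. For unit vectors $u,u'$, the product $u'\cdot Ju$ is affine in each of $a_1,a_2$, and one of its four coefficients has modulus at least $1/4$. Applying the bound twice,
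\begin{equation}
\langle|u'\cdot Ju|^{-1/4}\rangle\le c .
\label{anti}
\end{equation}
For $i\le j<k$, taking $u,u'$ to be leading singular vectors of $J_{i,j}$ and $J_{j+1,k}$ gives
\begin{equation}
{\rm Pr}\big(\|J_{j+1,k}\|\,\|J_{i,j}\|>R\,\|J_{i,k}\|\big)\le cR^{-1/4}.
\label{quasi}
\end{equation}

Following Benoist and Quint \cite{BQ}, let $\nu$ be a stationary measure for $u'\mapsto J^Tu'/|J^Tu'|$ on the circle, and put $h(u)=\int\ln|u'\cdot u|\,\nu(du')$. Stationarity gives $\langle h(Ju)\rangle=h(u)+\lambda'$, with $\lambda'=\langle\int\ln|J^Tu'|\,d\nu\rangle$. Together with (\ref{anti}) this shows that $\ln|u|-c\le h(u)\le\ln|u|$. Thus $h(J_{0,n}u)-\lambda'n$ is a martingale with bounded increments. It follows that $\lambda'=\lambda$ and, by Azuma's inequality,
\begin{equation}
{\rm Pr}\big(|\ln\|J_{0,n}\|-\lambda n|>R\big)\le c\,e^{-R^2/cn}.
\label{azuma}
\end{equation}

Let $\tau$ be the first $n$ with $\|J_{0,n}\|\ge\epsilon^{-1}\ell^{-60}$. Call a trajectory {\it regular up to $n$} if, for all $0\le i\le j<k\le n$,
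\begin{equation}
\|J_{j+1,k}\|\,\|J_{i,j}\|\le\ell^{24}\|J_{i,k}\|,\qquad|\ln\|J_{0,k}\|-\lambda k|\le\ell^{2/3}.
\label{regular}
\end{equation}
By (\ref{quasi}) and (\ref{azuma}), regularity up to $4\ell/\lambda$ fails with probability at most $c\ell^{-3}$. On regular trajectories $\tau=\ell/\lambda+O(\ell^{2/3})$.

\subsection{A single filament}

We call a probability distribution a {\it filament of length $\Lambda$} if, after removal of a negligible mass, it lies within $\ell^{-30}$ of a given fluid element and gives mass $\preceq R/\Lambda$ to every disc of radius $R\ge\epsilon$. We claim that if $1\le n\le\tau$ and the trajectory of $r_0$ is regular up to $n$, then
\begin{equation}
p_n\ \hbox{is a filament of length}\ \epsilon\|J_{0,n}\|,\qquad m_0\sup p_n\preceq\|J_{0,n}\|^{-1}.
\label{filament}
\end{equation}

First perturb each one-period Jacobian by at most $c\ell^{-30}$, and expand the perturbed product $\tilde J_{i,k}$ in the perturbations. Using (\ref{regular}) once for each perturbation in a term,
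\begin{equation}
\|\tilde J_{i,k}-J_{i,k}\|\le\big[(1+c\ell^{-6})^{k-i}-1\big]\|J_{i,k}\|\le\|J_{i,k}\|/2 .
\label{dyson}
\end{equation}

Call a particle {\it quiet} if it starts within $\epsilon\ell$ of $r_0$ and its $W$ varies by at most $\ell$ in each period. The other particles have negligible probability. For fixed quiet noise, the one-period map is within $c\epsilon\ell$ of the fluid map in the $C^1$ norm. The deviation $Y_j=X_j-r_j$ thus obeys $Y_{j+1}=\tilde J_{j,j+1}Y_j+\eta_j$, with $|\eta_j|\le c\epsilon\ell$ and a perturbation of size $c(|Y_j|+\epsilon\ell)$. As long as the earlier deviations are below $\ell^{-30}$, (\ref{regular}) and (\ref{dyson}) give
\[
|Y_n|\le c\,\ell^{26}\epsilon\|J_{0,n}\|\le c\,\ell^{-34}.
\]
By induction, quiet particles stay within $\ell^{-30}$ of $r_n$.

Now fix the noise after time $1$. The quiet positions $X_1$ have density at most $c\epsilon^{-2}$ in a disc of radius $c\epsilon\ell$. On each chord parallel to the leading singular vector of $J_{1,n}$, (\ref{dyson}) shows that all distances are multiplied by at least $\|J_{1,n}\|/2$ at time $n$. The points that land in a given disc of radius $R$ therefore have area at most $c\epsilon\ell R/\|J_{0,n}\|$. This proves the first part of (\ref{filament}). The same proof applies to a particle started at a point, forward or backward.

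For the second part, $p_n(r)$ is, up to a negligible term, at most $c\epsilon^{-2}$ times the mass of $p_{n-1}$ in a disc of radius $c\epsilon\ell$. The first part bounds this mass.

\subsection{The separation of two particles}

Take two particles with independent noises in the same flow. In a horizontal shear their separation $z$ changes exactly as
\begin{equation}
z_x\to z_x+A\,{\rm Im}\big[e^{i\psi}(\beta'e^{2\pi iz_y}-\beta)\big]+\eta_x,\qquad z_y\to z_y+\eta_y .
\label{shear}
\end{equation}
Here $\psi=2\pi(y+\phi^y)$ is the phase at the first particle, $\eta$ is the difference of the Brownian displacements, and $\beta=\int_0^{1/2}\exp(2\pi i\sqrt2\epsilon W_y)\,dt$, with $W$ measured from the start of the shear. The number $\beta'$ is defined likewise for the second particle. Since $\psi$ is uniform and independent of the past and of the noises, $z$ is a Markov chain in the ensemble of flows. Let $Q$ be its one-period operator on densities.

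{\bf Spectral gap} - There is a $q<1$ such that, for all small $\epsilon\ge0$,
\begin{equation}
\|Qg\|_2\le q\|g\|_2\qquad\hbox{whenever }\int g=0 .
\label{gap}
\end{equation}
We use the argument behind the expanders of Margulis and of Gabber and Galil \cite{GG}. Related operator bounds appear in Refs.~\cite{DD,BC}.

For fixed noises the operator is a product $Q_VQ_H$ of contractions. With probability at least $1/2$ the four numbers $|\beta|,|\beta'|$ of the two shears exceed $1/4$, and it suffices to treat this case. Apart from a translation, $Q_H$ multiplies the Fourier component $k_x$ by
\[
B=B_0\big(2\pi Ak_x|\beta'e^{2\pi iz_y}-\beta|\big),
\]
where $B_0$ is the Bessel function of order zero. For some $z_*$ we have $|\beta'e^{2\pi iz_y}-\beta|\ge|\sin\pi(z_y-z_*)|/2$. Also $B_0\ge-1/2$ and $1-B_0(s)^2\ge\min(1,s^2)/c$. Hence
\[
(1-B)^2+|e^{6\pi ik_x(z_y-z_*)}-1|^2\le c\,(1-B^2).
\]

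Suppose $\|g\|_2=1$ and $\|Q_VQ_Hg\|_2^2=1-\chi^2$, and let $a(k)=|\hat g(k)|$. By the last inequality, $a$ changes by at most $c\chi$ in the square-sum norm under the substitution $k_y\to k_y+3k_x$, and also when $g$ is replaced by $Q_Hg$. The same argument for $Q_V$ shows that $a$ changes by at most $c\chi$ under $k_x\to k_x+3k_y$. The cone $|k_y|\le|k_x|$, $k\ne0$, and its two images under $k_y\to k_y\pm3k_x$ are disjoint. So this cone carries at most $1/3+c\chi$ of $\sum a^2$, and so does the cone $|k_x|\le|k_y|$. Therefore $1\le2/3+c\chi$, which proves (\ref{gap}).

{\bf Pair density} - Let a filament of length $\Lambda$ be given at time $s$, independent of the later phases. Call the next two periods {\it transversal} if the phase at the central fluid element has $|\sin\psi|,|\cos\psi|\ge\ell^{-3}$ in all four shears. This fails with probability at most $c\ell^{-3}$. Draw two independent particles from the filament, and let $\rho(z)$ be the ensemble density of their separation at time $s+2$, restricted to the transversal event. Then
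\begin{equation}
\|\rho\|_2\preceq1/\Lambda .
\label{pair}
\end{equation}

We show that for an initial separation of size $\zeta$ the restricted density is $\preceq(\zeta+\epsilon)^{-2}$. Its $L^2$ norm is then $\preceq(\zeta+\epsilon)^{-1}$, and summing over dyadic ranges of $\zeta$ gives (\ref{pair}). Non-quiet particles contribute negligibly, and for $\zeta\le\ell^{30}\epsilon$ the bound on the kernel suffices.

Otherwise fix quiet noises. During the four shears $|z|$ stays comparable to $\zeta\le2\ell^{-30}$, and the phases at the first particle are within $c\ell^{-30}$ of the central ones. The new $z_x$ in (\ref{shear}) is a sinusoid in $\psi$, equal to
\[
z_x+\pi Az_y\cos\psi+O(\ell^{-29}\zeta),
\]
with the same error bound for its $\psi$-derivative. Call a shear effective if the component of $z$ across it, here $z_y$, has modulus at least $\ell^{-4}\zeta$. An effective shear gives the component that it moves a restricted conditional density $\preceq1/\zeta$.

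If a shear is not effective, the other component of $z$ is comparable to $\zeta$. The next shear is then effective, and it produces a component of size at least $\ell^{-3}\zeta/c$, so the one after it is effective too. Hence, among the four shears, two consecutive ones are effective. They give a joint density $\preceq\zeta^{-2}$. For fixed $\psi$ the map (\ref{shear}) preserves area, so the remaining shears preserve this bound.

\subsection{The spatial distribution of stretching}

Let $S_n(r)=\ln\|J_{0,n}\|$ along the trajectory starting at $r$, and $\bar S_n=\int S_n\,dr$. We claim that for some $\sigma>0$, as $n\to\infty$,
\begin{equation}
\sup_a\big|{\rm area}\{S_n-\bar S_n\le a\sigma\sqrt n\}-{\cal N}(a)\big|\to0
\label{clt}
\end{equation}
in probability, and that
\begin{equation}
\langle|\bar S_{n'}-\bar S_n-\lambda(n'-n)|\rangle\le c\,(1+|n'-n|^{1/2}).
\label{centre}
\end{equation}
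The use of two independent points for limit laws of this kind is standard \cite{DKK,ALS}.

Let $u_j$ be the unit unstable Oseledets vector along the trajectory, which depends only on the position and on the phases before time $j$. Put
\[
\xi_j(r)=h(J_{j,j+1}u_j)-h(u_j)-\lambda,\qquad\bar\xi_j=\int\xi_j\,dr .
\]
These are bounded martingale differences. By (\ref{anti}), $S_n-\lambda n-\sum_{j<n}\xi_j$ has bounded mean modulus. This gives (\ref{centre}).

For independent uniform points $r,r'$, the pair $(\xi_j(r)-\bar\xi_j,\ \xi_j(r')-\bar\xi_j)$ is a fixed function of the shifted sequence of relative phases at the first point and of the separation. The separation chain is ergodic by (\ref{gap}) with $\epsilon=0$, so this sequence of pairs is stationary and ergodic \cite{Kifer}. Its two components are uncorrelated, and each has variance $\sigma^2=\langle(\xi_0-\bar\xi_0)^2\rangle$. By the central limit theorem for stationary ergodic martingale differences \cite{Bill}, their normalized sums tend to independent Gaussians. If $\sigma>0$, the area in (\ref{clt}) therefore has limiting mean ${\cal N}(a)$ and limiting second moment ${\cal N}(a)^2$. This proves (\ref{clt}), the uniformity following from monotonicity in $a$.

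Suppose that $\sigma=0$, so that $\xi_0(r)=\xi_0(r')$ almost surely. Given the past, $\xi_0(r)=H(r+\phi_0)$ and $\xi_0(r')=H'(r'+\phi_0)$, where $H,H'$ have zero mean and are even, because $D\Phi$ is even. With $z=r'-r$, the identity $H=H'(\cdot+z)$ and evenness make $H$ invariant under translation by $2z$. This translation is ergodic for almost every $z$, so $H=0$. Then $\ln\|J_{0,n}\|\ge\lambda n-c$ almost surely for all $n$. But with positive probability all $n$ factors are as close to the identity as we like, which contradicts $\lambda>0$. Hence $\sigma>0$.

The same theorem applied to $\xi_j$ gives a non-degenerate Gaussian limit for $(S_n-\lambda n)/\sqrt n$ in the ensemble. Using this for $n\ge\ell/2\lambda$, and (\ref{azuma}) for smaller $n$, we obtain for any fixed $c$
\begin{equation}
\sup_n{\rm Pr}(|S_n-\ell|\le cL)\to0 .
\label{spread}
\end{equation}

\subsection{The overlap of two filaments}

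Let $\mu$ be a filament of length $\Lambda$ at time $s$, built from $r_0$ and the earlier phases. Let $\mu'$ be a backward filament of length $\Lambda'$ at time $s'\ge s+4$, built from $r$ and the later phases. Assume that both constructions commute with translations. Let $I$ and $I'$ be the indicators of translation invariant events, determined by these data and the two adjacent periods, on which the filament property and transversality hold. Then
\begin{equation}
\Big\langle II'\Big(\int P_{s,s'}\mu\;d\mu'-1\Big)^2\Big\rangle\preceq\frac{q^{s'-s}}{\Lambda\Lambda'} .
\label{overlap}
\end{equation}
Indeed, evolve $\mu$ forward and $\mu'$ backward by two periods. The resulting densities, multiplied by $I$ and $I'$, are statistically homogeneous and are independent of each other and of the phases in between. Their means are $\langle I\rangle$ and $\langle I'\rangle$, and their two-point correlation functions are the pair densities $\rho$ and $\rho'$. Expanding the square, the left side of (\ref{overlap}) equals
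\[
\int\rho'\;Q^{s'-s-4}\big(\rho-\langle I\rangle\big)\,dz ,
\]
and (\ref{gap}) and (\ref{pair}) give the bound.

From now on $\tau$ refers to the trajectory of $r_0$, and $\tau'=\tau'(r,n)$ is the corresponding duration for the trajectory run backward from $r$ at time $n$. Put $E_n=\{r:\tau+\tau'\le n\}$, and write $|E_n|$ for its area. The following three statements hold uniformly in $n\le4\ell/\lambda$.

(i) {\it Nothing arrives outside $E_n$:} for both reactions,
\begin{equation}
\Big\langle\int_{E_n^c}C(r,n)\,dr\Big\rangle\to0 .
\label{outside}
\end{equation}
To see this, put $s=\min(\tau,n)$, so that $n-s\le\tau'$ for $r\notin E_n$. On regular trajectories, quiet particles from the seed and quiet backward particles from $r$ are at time $s$ within $\ell^{-30}$ of their fluid elements. These elements are within $2\ell^{-30}$ of each other only for a set of $r$ of area $c\ell^{-60}$. Since $p_s\le c\epsilon^{-2}$, the integral of $p_n$ over the other regular points of $E_n^c$ is negligible. Now use (\ref{upper}).

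(ii) {\it Most of $E_n$ is reached:}
\begin{equation}
{\rm Pr}\big(p_n(r)<1/2,\ \tau+\tau'\le n-L\big)\to0,\qquad{\rm Pr}\big(n-cL<\tau+\tau'\le n\big)\to0 .
\label{inside}
\end{equation}
For the first limit, apply (\ref{overlap}) on each of the $O(\ell^2)$ events $\{\tau=s,\ \tau'=n-s'\}$, restricted to regular and transversal trajectories. The overlap is $p_n(r)$, the lengths are at least $\ell^{-60}$, and $q^L$ is smaller than any power of $\ell$. For the second, when $\tau+\tau'\le n$ the two durations are determined by disjoint sets of phases, so they may be treated as independent. By (\ref{spread}), $\tau$ lies in a given interval of length $cL$ with probability $o(1)$.

(iii) {\it The sets $E_n$, $U_n$ and $U_n'=\{r:\ln\|J_{\tau,n}\|\ge\ell\}$ differ by sets of mean area $o(1)$.} Here $U_n'$ is empty for $n\le\tau$. A point is in $E_n$ when $\|J_{j,n}\|\ge\epsilon^{-1}\ell^{-60}$ for some $j\in[\tau,n]$, and regularity gives $\|J_{j,n}\|\preceq\|J_{\tau,n}\|$. Also $\tau\le\tau_*\le\tau+L$ with probability tending to one, by (\ref{regular}) and (\ref{azuma}). Apart from exceptional events, the sets therefore differ only where $|\ln\|J_{\tau,n}\|-\ell|\le cL$. The phases after $\tau$ are independent of $\tau$, so (\ref{spread}) applies.

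\section{The transition}

\subsection{Auto-catalytic model, slow reaction}

Let $Da<\lambda$, and choose $\lambda_1$ with $\max(Da,\lambda/2)<\lambda_1<\lambda$. We show that saturation has little effect until the product is mixed.

With probability tending to one, the trajectory of $r_0$ is regular up to $\tau$, the next two periods are transversal, and $\|J_{0,n}\|\ge\ell^{-1}e^{\lambda_1n}$ for $n\le\tau$. We work on this event. By (\ref{upper}) and (\ref{filament}),
\[
\sup C(\cdot,t)\le\min\big(1,\ \ell^ce^{-(\lambda_1-Da)t}\big),\qquad t\le\tau .
\]
Since $d\ln M_1/dt\ge Da(1-\sup C)$, the mass $m=M_1(\tau)$ satisfies
\begin{equation}
\ell^{-c}m_0e^{Da\,\tau}\le m\le m_0e^{Da\,\tau}=\epsilon^{2-Da/\lambda+o(1)} .
\label{mass}
\end{equation}
So $f=C(\cdot,\tau)/m\preceq p_\tau$ is a filament of length $\ell^{-c}$. Put $f_j=P_{\tau,\tau+j}f$, $N=\lceil\ell/\lambda_1\rceil$ and $m_1=me^{Da\,N}$. Note that $m_1\to0$. Duhamel's formula, and the fact that $M_2$ grows by at most a constant factor in a period, give
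\begin{equation}
\|C(\cdot,\tau+N)/m_1-f_N\|_1\le c\sum_{j<N}\frac{M_2(\tau+j)}{me^{Da\,j}} .
\label{duhamel}
\end{equation}

The terms with $j\le4$ are $\preceq m/\epsilon$, by (\ref{filament}). For $j\ge5$, follow the trajectory backward from $r$ at time $\tau+j$ for $\min(\tau',j-4)$ periods. Let $G_j$ be the set of $r$ for which this part is regular and the next two periods backward are transversal. On $G_j$ the backward filament has length at least $\ell^{-c}\Lambda_j$, where $\Lambda_j=\min(1,\epsilon e^{\lambda j-\ell^{2/3}})$. From $C\le\min(1,me^{Da\,j}f_j)$,
\[
\frac{M_2(\tau+j)}{me^{Da\,j}}\le\int_{G_j^c}f_j+me^{Da\,j}\int_{G_j}f_j^2 .
\]

The set $G_j$ depends only on the phases after $\tau$. The density $f$ is independent of these and has ensemble mean $1$. So the unrestricted mean of the first integral is $\langle|G_j^c|\rangle\le c\ell^{-3}$. By (\ref{overlap}), summed over the possible backward durations, the mean of the second integral on our event is $\preceq1/\Lambda_j$. For $j\le N$ we have $e^{Da\,j}/\Lambda_j\le\epsilon^{-1-o(1)}$. With (\ref{mass}), the right side of (\ref{duhamel}) has mean at most
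\[
c\,\ell^{-2}+\epsilon^{1-Da/\lambda-o(1)}\to0 .
\]

On regular trajectories $\tau'\le N-L$, so (\ref{overlap}) also gives $f_N(r)\to1$ in probability. As $\int f_N=1$, this implies $\|f_N-1\|_1\to0$. Hence $\|C(\cdot,\tau+N)-m_1\|_1=o(m_1)$.

Let $\gamma(t)$ be the logistic solution with $\gamma(\tau+N)=m_1$. It equals $1/2$ at
\[
T'=\tau+Da^{-1}\ln(1/m)+o(1)=Da^{-1}\ln Pe+O(\ln\ell).
\]
The $L^1$ distance between two solutions of (\ref{rad}) grows at most at the rate $Da$. Thus $\|C-\gamma\|_1\le o(1)\,e^{Da(t-T')}$ for $t\ge\tau+N$. At earlier times $M_1$ and $\gamma$ are both $o(1)$. For fixed $s$ and all $t\ge T'+s$, both exceed $1-e^{-Da\,s}-o(1)$, by monotonicity. Letting $s\to\infty$ gives uniform convergence in $t$, and $T-T'\to0$. This proves (R1).

\subsection{Auto-catalytic model, fast reaction}

Let $\lambda<\lambda_2<Da$ and $b=e^{-2Da\,L}$. If $\gamma$ is a logistic solution and $0\le g\le1$, then
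\begin{equation}
C(\cdot,n)\ge\gamma(n)g\quad\Longrightarrow\quad C(\cdot,t)\ge\gamma(t)P_{n,t}g\quad(t\ge n),
\label{sub}
\end{equation}
because the right side is a subsolution, by concavity of $F$.

{\bf Persistence} - We first show that a particle $X$ released from the seed is unlikely to see a concentration below $b$. Consider a block of $k\in[L,2L]$ periods starting at $n\ge1$, and condition on the flow and on $X_{n-1}$. Then $X_n$ has a positive density $g\le c\epsilon^{-2}$. Write $P=P_{n,n+k}$ and $f=\min(C(\cdot,n),b)$. The ratio
\[
\frac{f(X_n)}{g(X_n)}\,\frac{(Pg)(X_{n+k})}{(Pf)(X_{n+k})}
\]
has mean $\int Pg=1$, so it exceeds $\ell^2$ with probability at most $\ell^{-2}$.

Next we bound $(Pg)(X_{n+k})$ from below. Over the block, a quiet particle deviates from the fluid trajectory through $X_{n-1}$ by at most $\epsilon\ell e^{cL}$, whose square is less than $\epsilon$. Its final deviation is therefore $\sum_jJ_{j,n+k}\eta_j$, with $|\eta_j|\le c\epsilon\ell$. This lies in an ellipse $D$, the image of a ball of radius $c\epsilon\ell\sqrt L$ under the matrix with blocks $J_{j,n+k}$. Since the Jacobians have unit determinant, each $2\times2$ minor of that matrix is bounded by some $\|J_{i,j}\|$ within the block. The Cauchy--Binet formula gives
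\[
|D|\preceq\epsilon^2\max\|J_{i,j}\| .
\]
The point $X_{n-1}$ is independent of the later phases, so by (\ref{azuma}) the maximum is at most $e^{\lambda_2k}$, except with ensemble probability $ce^{-L/c}$. The particle lands at a point of $D$ where $Pg<\ell^{-2}/|D|$ with probability at most $\ell^{-2}$.

Combining these facts, except with probability $c\ell^{-2}$,
\[
(Pf)(X_{n+k})\ge\ell^{-c}e^{-\lambda_2k}f(X_n).
\]
By (\ref{sub}) with $\gamma(n)=b$, we have $C(\cdot,n+k)\ge e^{Da\,k}Pf/2$. Since $e^{(Da-\lambda_2)L}$ exceeds any power of $\ell$, the inequality $C\ge b$ at the particle passes from time $n$ to time $n+k$. It holds at time $1$ with probability tending to one, because $C\ge m_0p_1$ and $p_1$ is concentrated on an area $c\epsilon^2\ell^2$. Any integer time $n>L$ is reached in $O(\ell^{3/4})$ blocks. Hence, uniformly for $L<n\le4\ell/\lambda$,
\begin{equation}
\Big\langle\int_{\{C(\cdot,n)<b\}}p_n\,dr\Big\rangle\to0 .
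\label{persist}
\end{equation}

{\bf The pattern} - For $n>4L$ let $G=\{C(\cdot,n-3L)\ge b\}$. By (\ref{persist}) and (\ref{inside}), $\langle|G|\rangle\ge\langle|E_n|\rangle-o(1)$. In time $3L$ the logistic solution grows from $b$ to $1-o(1)$, so (\ref{sub}) with $g=1_G$ gives
\begin{equation}
\langle M_1(n)\rangle\ge\langle|E_n|\rangle-o(1).
\label{lower}
\end{equation}
For $n\le4L$ the set $E_n$ is empty. Finally,
\begin{equation}
\int|C-1_{E_n}|=|E_n|-M_1+2\int_{E_n^c}C ,
\label{identity}
\end{equation}
so (\ref{outside}), (\ref{lower}) and (iii) prove (\ref{pattern}).

{\bf The conversion curve} - We now know that $M_1(n)=|U_n'|+o(1)$. Since the flow preserves area, $|U_n'|$ is the area of $\{S_{n-\tau}\ge\ell\}$, where $S$ and $\bar S$ are computed from the phases after $\tau$. Put $n_0=\lfloor\ell/\lambda\rfloor$ and
\[
T'=\tau+n_0+(\ell-\bar S_{n_0})/\lambda .
\]
By (\ref{azuma}) and (\ref{regular}), $\tau=\ell/\lambda+O(\sqrt\ell)$, and by (\ref{centre}), $T'=2\ell/\lambda+O(\sqrt\ell)$. For a deterministic integer $n=2\ell/\lambda+O(\sqrt\ell)$, condition on $\tau$. Then (\ref{centre}) gives $\bar S_{n-\tau}-\ell=\lambda(n-T')+o(\sqrt\ell)$, and (\ref{clt}) gives
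\[
M_1(n)={\cal N}\big((n-T')/w\big)+o(1),\qquad w=\sigma\ell^{1/2}\lambda^{-3/2}.
\]
Apply this on a finite grid of times, with spacing a small multiple of $\sqrt\ell$ and range a large one. Monotonicity of $M_1$ makes the convergence uniform in $t$. Thus $T-T'=o(w)$, and (\ref{erf}) follows.

{\bf Segregation} - The quantity $K=M_1-M_2$ satisfies $dM_1/dt=Da\,K$ and
\[
\frac{dK}{dt}=Da\int C(1-C)(1-2C)+2\epsilon^2\int|\nabla C|^2\ge-Da\,K .
\]
Therefore $K(t)\le c\,[M_1(t+1)-M_1(t)]$. This tends to zero uniformly in $t$ by (\ref{erf}), since $w\to\infty$. The proof of (R2) is complete.

\subsection{Bi-stable model}

Here $F(C)\le C(1-\alpha)^2/4$. By (\ref{filament}), on a regular trajectory
\[
\sup C(\cdot,\tau)\preceq e^{Da(1-\alpha)^2\tau/4}/\|J_{0,\tau}\| .
\]
Under the hypothesis of (R3) the right side is a positive power of $\epsilon$, so $\sup C(\cdot,\tau)<\alpha$. Comparison with a uniform solution then proves (R3).

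For (R4), fix $\theta\in(\alpha,C_0)$. We use the following theorem of Aronson and Weinberger \cite{AW}. If $\alpha<1/2$ and $R_0$ is large enough, the planar solution of $\partial_su=\Delta u+F(u)$ with initial value $\theta$ in the disc of radius $R_0$, and $0$ outside, tends to $1$ locally uniformly. Choose $s_0$ such that $u>\theta$ on the closed disc of radius $2R_0$ for $s_0\le s\le2s_0$.

In a frame moving with a fluid element, with length unit $\epsilon/\sqrt{Da}$ and time unit $1/Da$, Eq.~(\ref{rad}) becomes this equation with an added drift. At distance $R$ from the origin the drift is at most $cR/Da$, with $c$ independent of $Da$, $Pe$ and the phases. By parabolic compactness the same conclusion holds in the presence of the drift, once $Da$ is large.

Call a fluid element {\it ignited} if $C\ge\theta$ within the distance $R_1=R_0\epsilon/\sqrt{Da}$ of it. For large $Da$ the centre of the seed is ignited at $t=0$. Divide each period into equal steps of length between $s_0/Da$ and $2s_0/Da$. We have shown that after one step, every element within $R_1$ of a previously ignited element is ignited. During a whole period the flow contracts distances by at most a factor $e^{2\pi A}$. So one ignited element produces, in one period, an ignited disc about itself of radius at least
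\[
e^{-2\pi A}R_1\,Da/2s_0 .
\]
This exceeds $\epsilon$ for all $Da$ above some $Da_+$ independent of $Pe$.

Now replace the Brownian particle by one that starts at $r_0$, follows the fluid, and at the end of each period makes a jump uniformly distributed in the disc of radius $\epsilon$. Every position that it can reach is ignited. The derivation of (\ref{inside}) applies to its density unchanged: its kernel is doubly stochastic and at most $c\epsilon^{-2}$, its noise is always quiet, and (\ref{shear}) holds with $|\beta|=|\beta'|=1/2$. Hence, for any fixed integer $s$, the set $G=\{C(\cdot,n-s)\ge\theta\}$ has $\langle|G|\rangle\ge\langle|E_n|\rangle-o(1)$.

It remains to raise $\theta$ to $1$. Let $g(t)=P_{n-s,t}1_G$. Since $F(C)\ge-C$, we have $\theta e^{-Da\,s}g(n)\le C(\cdot,n)$. Using (\ref{outside}) and the identity (\ref{identity}) for $g$, we get $\langle\|g(n)-1_{E_n}\|_1\rangle\to0$. So $\langle\int g(1-g)\rangle\to0$ at time $n$, and also at the earlier times, because this integral is non-decreasing.

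Let $\gamma$ be the uniform solution of (\ref{rad}) with $\gamma(n-s)=\theta$. The function $\gamma g$ starts below $C$ and satisfies (\ref{rad}) up to the residual $Da\,[gF(\gamma)-F(\gamma g)]$, whose modulus is at most $c\,g(1-g)$. Gronwall's inequality for $\int(\gamma g-C)_+$ gives
\[
\langle M_1(n)\rangle\ge\gamma(n)\langle|E_n|\rangle-o(1).
\]
As $s\to\infty$ we have $\gamma(n)\to1$, which yields (\ref{lower}). Together with (\ref{outside}), (\ref{identity}) and (iii), this proves (R4).

\section{Summary and discussion}

The auto-catalytic transition found numerically in Ref.~\cite{NHT} becomes sharp as $Pe\to\infty$, and the value $Da_c=\lambda$ proposed there is exact for the two-dimensional problem. The two regimes are compared in Table I. The relations $M_2=M_1^2$ and $M_2=M_1$, which were identified there as extreme cases, hold in the limit throughout $Da<\lambda$ and $Da>\lambda$ respectively.

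\begin{table}
\begin{tabular}{lcc}
& $Da<\lambda$ & $Da>\lambda$\\
\hline
half-conversion time & $Da^{-1}\ln Pe$ & $\lambda^{-1}\ln Pe$\\
conversion curve & logistic & error function\\
duration of conversion & $1/Da$ & $\sigma(\ln Pe/2\lambda^3)^{1/2}$\\
concentration field & uniform & indicator of $U_n$\\
moments & $M_2=M_1^2$ & $M_2=M_1$
\end{tabular}
\caption{The auto-catalytic reaction in the limit of large P\'eclet number.}
\end{table}

The fast regime lies beyond the constant strain model. Its conversion curve reflects the spatial variation of the stretching, which that model sets to zero. The length of a material line grows at the topological entropy, which exceeds $\lambda$, yet the completion time is set by $\lambda$. The reason is that a point is reached only when its own backward filament has become long, and most points experience typical stretching. The chemistry drops out of this condition, which is why the two reactions share the pattern $U_n$.

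Several questions remain open. At $Da=\lambda$ we have obtained only the leading order of $T$. For the bi-stable reaction the bounds in (R3) and (R4) do not meet, and we have not shown that there is a single threshold between them. The proofs use the scaling (\ref{seed}) of the seed and the random phases of the flow. They do not cover much larger seeds, time-periodic stirring or open flows.

\end{document}
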